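\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}

\begin{document}
\title{Universal Transversals: Exact Thresholds, Suzuki Groups and Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle most of the families left undecided in the classification of permutation groups with the $(k,l)$-universal transversal property. The Suzuki groups have the $3$-universal transversal property, and we find the exact threshold in $l$ for $k=3$ for every group that is not one-dimensional affine. For $\AGL(1,q)$ with $k=3$ and $\PGL(2,q)$ with $k=4$, the known necessary conditions for the $k$-universal transversal property are sufficient for all even $q$ and all large primes $q$; for large primes we also find the thresholds. Finally, the $(k,l)$-universal transversal property characterises regularity of the associated semigroups of partial transformations for every rank $k$.
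\end{abstract}

\section{Introduction}

Throughout, $G$ is a permutation group on a set $\Omega$ of size $n$, and $1\le k\le l\le n$. Following Ara\'ujo, Ara\'ujo, Bentz, Cameron and Spiga~\cite{src}, we say that $G$ has the \emph{$(k,l)$-universal transversal property}, or $(k,l)$-ut, if each $G$-orbit on $k$-subsets contains a transversal for each partition of an $l$-subset into $k$ parts. The case $l=n$ is the $k$-ut property of Ara\'ujo and Cameron~\cite{ac}. A group with $k$-ut has $(k,l)$-ut exactly when $l$ is at least a threshold $t(G,k)$.

If $G$ is $(k-1)$-homogeneous, the \emph{valency} of an orbit on $k$-subsets is the number of its members through a given $(k-1)$-subset. Writing $d_k$ for the least valency, we have
\begin{equation}\label{lower}
t(G,k)\ge n-d_k+1
\end{equation}
by~\cite[Proposition 5.1]{src}. The classification in~\cite{src} is complete for $k\ge5$. For $k=3$ it gives only bounds on the threshold for four infinite families and six further groups. It also leaves the $k$-ut property itself undecided for the Suzuki groups ($k=3$), and for certain subgroups of $\AGaL(1,q)$ ($k=3$) and $\PGaL(2,q)$ ($k=4$). In the last two cases $q$ is even or a prime congruent to $11$ modulo $12$, and
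\begin{equation}\tag{$*$}
\langle -1,c,c-1\rangle=\GF(q)^*\quad\text{for all }c\in\GF(q)\setminus\{0,1\}.
\end{equation}
Problem 8.1 of~\cite{src} concerns these gaps. We prove the following.

\begin{theorem}\label{k=3}
Every group $G$ with $\Sz(q)\le G\le\mathrm{Aut}(\Sz(q))$, $q\ge8$, has the $3$-ut property in degree $q^2+1$. If $G$ is any group of degree $n>3$ with the $3$-ut property that is not a subgroup of $\AGaL(1,n)$, then
\[t(G,3)=n-d_3+1.\]
Such a group is $3$-homogeneous or appears in Table~\ref{table}.
\end{theorem}

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
$n$&$G$&$d_3$&$t(G,3)$\\\hline
$q+1$&$\PSL(2,q)\le G\le\mathrm{P}\Sigma\mathrm{L}(2,q)$, $q\equiv1\ (4)$&$(q-1)/2$&$(q+5)/2$\\
$2^{2m-1}+2^{m-1}$&$\Sp(2m,2)$, $m\ge3$&$2^{2m-2}$&$2^{2m-2}+2^{m-1}+1$\\
$2^{2m-1}-2^{m-1}$&$\Sp(2m,2)$, $m\ge3$&$2^{2m-2}-2^{m-1}-2$&$2^{2m-2}+3$\\
$2^{2m}$&$2^{2m}{:}\Sp(2m,2)$, $m\ge2$; $2^4{:}A_6$&$2^{2m-1}-2$&$2^{2m-1}+3$\\
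$276$&$Co_3$&$112$&$165$\\
$q^2+1$&$\Sz(q)\le G\le\mathrm{Aut}(\Sz(q))$&$3(q-1)$&$q^2-3q+5$\\
$176$&$HS$&$12$&$165$\\
$64$&$2^6{:}G_2(2)$, $2^6{:}G_2(2)'$&$6$&$59$\\
$11$&$\PSL(2,11)$&$3$&$9$\\\hline
\end{tabular}
\caption{Exact thresholds for $k=3$}\label{table}
\end{table}

\begin{theorem}\label{even}
Let $q\ge4$ be a power of $2$. A group between $\PSL(2,q)$ and $\PGaL(2,q)$ has the $4$-ut property if and only if $(*)$ holds. A group between $\AGL(1,q)$ and $\AGaL(1,q)$ has the $3$-ut property if and only if $(*)$ holds.
\end{theorem}

Condition $(*)$ is automatic when $q-1$ is prime. So case (d) of~\cite[Theorem 1.4]{src} does occur beyond degree $50$, for instance in degrees $129$ and $8193$.

\begin{theorem}\label{odd}
There is a constant $p_0$ such that, for every prime $p>p_0$ with $p\equiv11\pmod{12}$ that satisfies $(*)$,
\begin{enumerate}
\item[(a)] the subgroup of index $2$ in $\AGL(1,p)$ has the $3$-ut property;
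\item[(b)] $t(\AGL(1,p),3)=p-2$;
\item[(c)] $\PGL(2,p)$ has the $4$-ut property, and $t(\PGL(2,p),4)=p-1$.
\end{enumerate}
\end{theorem}

For $k\ge3$, the $k$-ut property is thus decided for all groups except $\PSL(2,p)$ with $k=4$ and finitely many others. We have not computed $p_0$, and we do not know whether infinitely many primes satisfy $(*)$. We also do not determine the thresholds in Theorems~\ref{even} and~\ref{odd}(a).

These properties were introduced for the sake of semigroups. Write $\mathrm{PT}_{k,l}(\Omega)$ for the set of partial transformations of rank $k$ with domain of size $l$. A semigroup is \emph{regular} if each element $u$ satisfies $usu=u$ for some element $s$. The next result is~\cite[Theorem 1.6]{src} without its hypothesis $k\le\max\{\lfloor(n+1)/2\rfloor,n-6\}$.

\begin{theorem}\label{semi}
For all $1\le k\le l\le n$ the following are equivalent.
\begin{enumerate}
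\item[(a)] $G$ has the $(k,l)$-ut property.
\item[(b)] $\langle G,t\rangle$ is regular whenever $t\in\mathrm{PT}_{k,l}(\Omega)$.
\item[(c)] $\langle G,t\rangle$ is regular whenever $t\in\mathrm{PT}_{k,m}(\Omega)$ with $m\ge l$.
\end{enumerate}
\end{theorem}

Theorems~\ref{k=3} and~\ref{semi} answer Problems 2 and 8 of~\cite{ac}. We rely on the lists of candidate groups from~\cite{abc,ac}, as given in~\cite[Theorem 1.4, Proposition 6.1]{src}. The values in Table~\ref{table} for $\PSL(2,11)$, $2^4{:}A_6$ and $\Sp(6,2)$ of degree $28$ are already in~\cite{src}. The $3$-ut property of the full group $\AGL(1,p)$ under $(*)$ is stated in~\cite{ac}, and follows from the description of rainbow-free colourings by Huicochea and Montejano~\cite{hm}. The valencies of the orbits of $2$-transitive groups on triples have been tabulated by Zhang~\cite{zhang}.

Section~\ref{s2} fixes notation. Section~\ref{s3} proves Theorem~\ref{k=3} by eigenvalues and counting. Section~\ref{s4} proves Theorem~\ref{even} using the cohomology of an arithmetic group, and Section~\ref{s5} proves Theorem~\ref{odd} using additive combinatorics. Semigroups are treated in Section~\ref{s6}.

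\section{General results}\label{s2}

An \emph{obstruction} to an orbit $E$ of $k$-subsets is a family of $k$ disjoint non-empty sets with no transversal in $E$. We always write $W$ for the set of points it does not cover. Thus $G$ has $(k,l)$-ut if and only if no orbit has an obstruction with $|W|=n-l$.

For $k=3$ we call the parts $X,Y,Z$ and their sizes $x\le y\le z$. The \emph{link} of a point $v$ is the graph on $\Omega\setminus\{v\}$ whose edges are the pairs completing $v$ to a member of $E$. For $v\in X$ the link has no edge from $Y$ to $Z$, and it has $r=x-1+|W|$ vertices outside $Y\cup Z$.

\begin{lemma}\label{sep}
Let $G$ be $2$-transitive, let $E$ be an orbit on triples of valency $\lambda$, and take an obstruction with $|W|=d_3-1$. Then $r=x+d_3-2$ and $y\ge2$. If the eigenvalues of the link on vectors with zero sum lie in $[\tau,\theta]$, where $\theta<\lambda$, then
\[yz\le\kappa r,\qquad\text{where }\kappa=\frac{(n-1)(\theta-\tau)^2}{4(\lambda-\theta)(\lambda-\tau)}.\]
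\end{lemma}

\begin{proof}
If $y=1$, the vertex in $Y$ has at most $r=d_3-1$ neighbours, which is impossible. Put $N=n-1$. Haemers' separation inequality~\cite{haemers} states that
\[\frac{yz}{(N-y)(N-z)}\le\left(\frac{\theta-\tau}{2\lambda-\theta-\tau}\right)^2.\]
Substitute $(N-y)(N-z)=yz+Nr$ and rearrange.
\end{proof}

A $4$-subset of a projective line has \emph{type} $c$ if it is projectively equivalent to $\{\infty,0,1,c\}$. Every $4$-subset is permuted transitively by a Klein four-group of projectivities. Hence
\begin{equation}\label{type}
\{\infty\}\cup A\text{ has type }c\iff A\text{ is an affine image of }\{0,1,c\}.
\end{equation}

\section{The case $k=3$}\label{s3}

By~\eqref{lower}, it suffices to exclude obstructions with $|W|=d_3-1$. In each proof below we assume that one exists and put $l=x+y+z=n-d_3+1$. Note that $z\ge l/3$ and $z\ge l-2y$. Unless stated otherwise, the link is that of a point of $X$.

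\begin{prop}\label{twograph}
The thresholds in the first five rows of Table~\ref{table} are correct.
\end{prop}

\begin{proof}
These groups have two orbits on triples, both regular two-graphs, with valencies $d_3$ and $d_3+e=n-2-d_3$; see~\cite{taylor} and~\cite[Section 6.1]{src}. A link of valency $\lambda$ is strongly regular with parameters $(n-1,\lambda,(3\lambda-n)/2,\lambda/2)$. So $(\lambda-\theta)(\lambda-\tau)=(n-1)\lambda/2$ and $(\theta-\tau)^2=(\lambda-n/2)^2+2\lambda$. Since $l=d_3+e+3$, we obtain
\[\kappa=1+\frac{(n-2\lambda)^2}{8\lambda},\qquad r\le3y+z-5-e.\]
For integers $2\le y\le z$ we have
\begin{align*}
yz-\tfrac54(3y+z-5)&=(y-\tfrac54)(z-\tfrac{15}4)+\tfrac{25}{16}>0,\\
yz-\tfrac43(3y+z-7)&=(y-\tfrac43)(z-4)+4>0.
\end{align*}
In the first row $\kappa=1+1/(q-1)\le5/4$. In the next three rows $e\ge2$ and $\kappa\le4/3$, except when $n=28$. In all these cases $yz>\kappa r$, contrary to Lemma~\ref{sep}.

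For $n=28$ we have $\kappa\le9/5$ and $r\le y+8$. Since $z\ge\max\{7,19-2y\}$, again $yz>\kappa r$.

For $Co_3$ we have $\kappa<4.02$, $r\le y+110$ and $z\ge\max\{55,165-2y\}$. So $yz\le\kappa r$ forces $y=2$ and $r\le112$. Two vertices have at most $56$ common neighbours if $\lambda=112$, and at most $105$ if $\lambda=162$. In either case $Y$ has at least $166$ neighbours outside $Y$, a contradiction.
\end{proof}

\begin{prop}\label{suzuki}
If $\Sz(q)\le G\le\mathrm{Aut}(\Sz(q))$ with $q\ge8$, then $G$ has $3$-ut and $t(G,3)=q^2-3q+5$.
\end{prop}

\begin{proof}
We use the following facts from~\cite{suzuki}. The order $(q^2+1)q^2(q-1)$ of $\Sz(q)$ is prime to $3$, and only the identity fixes three points. There are $(q^2+1)(q-1)$ involutions, each fixing one point. A point stabiliser has a normal subgroup $Q$ that is regular on the other points, and $Z(Q)$ is elementary abelian of order $q$. A two-point stabiliser is regular on the non-identity elements of both $Z(Q)$ and $Q/Z(Q)$.

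Hence the stabiliser of a triple has order $1$ or $2$, and exactly $|\Sz(q)|/2$ triples have the second property. So there is one orbit of valency $3(q-1)$, and all others have valency $6(q-1)$. The first is $G$-invariant, so $d_3=3(q-1)$ and $l=q^2-3q+5$. We may now assume that $G=\Sz(q)$.

Call the $q$ orbits of $Z(Q)$ on the link \emph{blocks}. The stabiliser of a block is $2$-transitive on it, and the stabiliser of a vertex is transitive on the other blocks. Two points of a block are swapped by an involution in $Z(Q)$. Therefore, for valency $3(q-1)$, blocks are cliques and each vertex has two neighbours in every other block. For valency $6(q-1)$, blocks contain no edges and each vertex has six neighbours in every other block. By double counting, two points of a block have respectively $2$ or $30$ common neighbours outside it. Let $a$ and $b$ be the largest numbers of points of $Y$ and of $Z$ in one block.

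\emph{Valency $3(q-1)$.} Suppose that $Y$ meets $j$ blocks and $Z$ meets $j'$. No block meets both, so $j+j'\le q$. The graph between two blocks is $2$-regular, so $a+b\le q$ and $b\le q-2$. From $y\le ja$ and $z\le j'b$, Cauchy--Schwarz gives $\sqrt y+\sqrt z\le q$. In a block with $a$ points of $Y$, the two neighbours of a point of $Z$ lie among the other $q-a$ points. This and the symmetric statement give
\begin{equation}\label{pairs}
z\le(q-a)(q-a-1),\qquad y\le(q-b)(q-b-1).
\end{equation}
As $y\ge2$, we have $a\ge2$ or $j\ge2$, and so $z\le(q-2)^2$. Then $2y\ge l-z\ge q+1$. Thus
\[2<\sqrt y\le q/2,\qquad l\le2y+(q-\sqrt y)^2.\]
The last expression is convex in $\sqrt y$, with values $q^2-4q+12$ and $3q^2/4$ at the ends of the range. Both are less than $l$ if $q\ge32$. If $q=8$, it is less than $l=45$ for $4\le y\le12$, so $z\ge y\ge13$. Now~\eqref{pairs} gives $a,b\le3$, whence $y+z\le24$, a contradiction.

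\emph{Valency $6(q-1)$.} Let $C$ be a block with $a$ points of $Y$. For a vertex $w\notin C$, let $m_w$ be its number of neighbours in $Y\cap C$. Then $\sum m_w=6a(q-1)$ and $\sum m_w(m_w-1)=30a(a-1)$. By Cauchy--Schwarz, at least
\[g(a)=\frac{6a(q-1)^2}{q+5a-6}\]
vertices have $m_w>0$. Neither these nor the points of $Y\cap C$ lie in $Z$. Using $y\le aq$, we get
\begin{equation}\label{gen}
g(a)<q^2-z\le\min\{2aq+3q-5,\ (2q^2+3q-5)/3\}.
\end{equation}
The function $g$ is increasing and concave, and $g(1)=6q-6$ exceeds the first bound. If $q=8$, then $g(2)=49$ equals the second bound, so~\eqref{gen} always fails. If $q\ge32$, then $g(2q/7)>12q^2/17$, which exceeds both $4q^2/7+3q$ and $2q^2/3+q$. So the first bound fails for $1\le a\le2q/7$ and the second for $a\ge2q/7$.
\end{proof}

The descriptions and spectra of the graphs in the next two proofs are standard; see~\cite{bcn,atlas}.

\begin{prop}\label{hs}
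For $HS$ of degree $176$, $t(G,3)=165$.
\end{prop}

\begin{proof}
The links are the distance-$1$, $2$ and $3$ graphs of the line graph of the Hoffman--Singleton graph $\Delta$. Their valencies are $12$, $72$ and $90$, so $r=x+10$ and $z\ge55$. The last two have non-principal eigenvalues in $[-18,2]$ and $[-10,15]$. For them $\kappa<4$, contradicting Lemma~\ref{sep}.

For valency $12$, the parts $Y$ and $Z$ are sets of edges of $\Delta$ covering disjoint sets of vertices. Let the smaller vertex set have size $a$, so $3\le a\le25$, and let $s$ edges leave it. Since $\Delta$ has $50$ vertices, valency $7$ and second eigenvalue $2$,
\[r\ge s\ge a(50-a)/10,\qquad 2y+s\le7a.\]
Hence $10\ge r-y\ge(3s-7a)/2\ge a(80-3a)/20$. This forces $a\ge24$, so $r\ge63$ and $x\ge53$.

For distinct parts $P,P'$, let $m(P,P')$ be the average, over $(v,v')\in P\times P'$, of the number of $w\in P'$ with $\{v,v',w\}\in E$. Then $m(P,P')+m(P',P)\le12$, so the six averages have sum at most $36$.

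On the other hand, in the link of any $v\in P$, the other parts $P',P''$ cover $a'$ and $a''$ vertices of $\Delta$, with $a'+a''\le50$. By Cauchy--Schwarz, the subgraph of the link on $P'$ has average valency at least $4|P'|/a'-2$, and similarly for $P''$. Since $1/a'+1/a''\ge4/50$,
\[m(P,P')+m(P,P'')\ge4\cdot53\cdot\tfrac4{50}-4>12.\]
Summing over $P$ gives a contradiction.
\end{proof}

\begin{prop}\label{g2}
For $2^6{:}G_2(2)$ and $2^6{:}G_2(2)'$, $t(G,3)=59$.
\end{prop}

\begin{proof}
The non-zero vectors are the points of a generalised hexagon of order $2$, whose lines are $2$-dimensional subspaces. For both groups, the links are the three distance graphs of its collinearity graph. (For $G_2(2)'$ the two suborbits of length $16$ are paired, since the permutation character has non-real constituents.) The valencies are $6$, $24$ and $32$, so $r=x+4$ and $z\ge20$. The non-principal eigenvalues lie in $[-3,3]$, $[-4,6]$ and $[-4,4]$, giving $\kappa=21$, $25/8$ and $1$. Lemma~\ref{sep} leaves only valency $6$.

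Two vertices have at least nine other neighbours between them, so $y\ne2$. For $3\le y\le16$ we have $y(59-2y)>21(y+4)$. So $y\ge17$, and $17(42-x)\le yz\le21(x+4)$ gives $x\ge17$.

Call the cosets of the lines \emph{blocks}. There are $1008$ blocks of size $4$, with $63$ through each point and $3$ through each pair. All triples in a block belong to $E$, so a block meets at most two parts. A set of size $s$ meets at least $63s-3\binom s2$ blocks. These three bounds have sum at most $2016$, which says $x^2+y^2+z^2\ge1193$. As $x\ge17$ and $x+y+z=59$, it follows that $(x,y,z)=(17,17,25)$.

A block with $i,j,w$ points in $X,Y,W$ satisfies
\[3ij+2(i+j)w+\binom w2\ge12\left(i-\binom i2+j-\binom j2-1\right).\]
Indeed, the right side is positive only if $i,j\in\{1,2\}$; then $w=4-i-j$ and both sides equal $12$. Summing over all blocks gives $2601+1020+30\ge12(663+663-1008)$, that is, $3651\ge3816$, which is false.
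\end{proof}

\begin{proof}[Proof of Theorem~\ref{k=3}]
By~\cite[Proposition 6.1]{src}, a group with $3$-ut that is not contained in $\AGaL(1,n)$ is $3$-homogeneous or occurs in Table~\ref{table}. In the first case $d_3=n-2$ and $t(G,3)=3$. The last row of the table is in~\cite[Theorem 1.5]{src}, and Propositions~\ref{twograph}--\ref{g2} give the others.
\end{proof}

\paragraph{Remark} The group $\AGL(1,7)$ is mentioned in~\cite[Section 5]{src} as an example of strict inequality in~\eqref{lower}, but the value $6$ in Table 1 of that paper is the correct one, and gives equality. For suppose that $|W|=1$. The links (a hexagon and a prism) are $2$-connected, so $x=y=z=2$. At most $3\lambda$ members of $E$ contain a part, while $4\lambda$ avoid $W$. So one of them is a transversal.

\section{The cases $k=3,4$: even characteristic}\label{s4}

Fix $F=\GF(q)$ with $q$ even, and $c\in F\setminus\{0,1\}$ with $\langle c,c+1\rangle=F^*$. As in the usual proof of Sperner's lemma, an obstruction yields a cocycle. We lift it to a contractible complex on which an arithmetic group acts. The complex comes from reduction theory, in the manner of Harder~\cite{harder} and Stuhler~\cite{stuhler}. In this section maps are written on the left.

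Put $K=\GF(2)(T)$ and $R=\GF(2)[T,T^{-1},(T+1)^{-1}]$. Thus $R$ is the ring of $S$-integers of $K$ for $S=\{0,1,\infty\}$. The homomorphism $R\to F$ with $T\mapsto c$ maps $R^*$ onto $F^*$. It induces a surjection from $\mathcal G=\PGL(2,R)$ to $\PGL(2,q)$; let $\Gamma$ be the kernel.

We need Harder's vanishing theorem~\cite{harder}: \emph{a congruence subgroup of $\mathrm{SL}_2$ over the $S$-integers of a global function field has zero real cohomology in every degree other than $0$ and $|S|$.} Since $R^*/(R^*)^2$ is finite, $\Gamma$ contains such a subgroup with finite index. As $|S|=3$, transfer gives
\begin{equation}\label{H2}
H^2(\Gamma,\mathbb R)=0.
\end{equation}

Each point of $\mathbb P^1(K)$ is spanned by a primitive vector of $R^2$, unique up to a unit. This defines a reduction map $\mathbb P^1(K)\to\mathbb P^1(F)$. Call two points \emph{adjacent} if their primitive vectors form a basis of $R^2$. Adjacent points have distinct reductions. The group $\mathcal G$ is transitive on points and on ordered adjacent pairs. The common neighbours of $\infty$ and $0$ are the units, so $\mathcal G$ is also transitive on ordered triangles.

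\begin{lemma}\label{unit}
Four pairwise adjacent points reduce to a set of type $c^{2^i}$ for some $i\ge0$.
\end{lemma}

\begin{proof}
We may take the points to be $\infty,0,1,u$, where $u$ and $u+1$ are units. Write $u=a/b$ with $a,b$ coprime polynomials. Then $a,b,a+b$ are pairwise coprime and have no prime factors except $T$ and $T+1$. So they are $1,T^j,(T+1)^{j'}$ in some order, with $j,j'\ge1$. The equation $T^j+1=(T+1)^{j'}$ forces $j=j'=2^i$. Thus $u$ is one of the six cross-ratios of $\{\infty,0,1,T^{2^i}\}$.
\end{proof}

\begin{lemma}\label{nerve}
There is a contractible $\mathcal G$-invariant simplicial complex $\mathcal N$ on $\mathbb P^1(K)$ whose simplices are cliques of the adjacency graph and include all its edges and triangles.
\end{lemma}

\begin{proof}
For $v\in S$ let $\mathcal T_v$ be the Bruhat--Tits tree of the completion $K_v$~\cite{serre}, with edges of length $1$. Its vertices are the homothety classes of lattices $g\mathcal O_v^2$ with $g\in\mathrm{GL}(2,K_v)$. For $0\ne w\in K^2$ define a function on vertices by
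\[\beta_{v,w}(g\mathcal O_v^2)=\log_2\|g^{-1}w\|_v+\tfrac12\log_2|\det g|_v,\]
where $\|\cdot\|_v$ is the maximum norm and a uniformiser has absolute value $1/2$. Extend it linearly to edges. At each vertex it has slope $-1/2$ in one direction and $1/2$ in the other two, so it is convex.

Let $\mathcal X=\prod_{v\in S}\mathcal T_v$, a CAT(0) space. For a point $\ell$ with primitive vector $w$, put $\beta_\ell=\sum_{v\in S}\beta_{v,w}$, and let $U_\ell$ be the open convex subset of $\mathcal X$ where $\beta_\ell<1$. By the product formula, $\beta_\ell$ does not depend on $w$, and $gU_\ell=U_{g\ell}$ for $g\in\mathcal G$. Let $\mathcal N$ be the nerve of the sets $U_\ell$.

Let $\ell\ne\ell'$ have primitive vectors $w,w'$, and put $D=\det(w,w')$. The ultrametric inequality gives
\[\beta_\ell+\beta_{\ell'}\ge\sum_{v\in S}\log_2|D|_v=\log_2|R/DR|.\]
The ring $R$ has no quotient of order $2$, so the right side is at least $2$ unless $D$ is a unit. Thus simplices are cliques. The functions $\beta_\infty,\beta_0,\beta_1$ all vanish at the vertex given by the standard lattices. By transitivity, every triangle is a simplex.

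A vertex of $\mathcal X$ extends $R^2$ to a rank $2$ vector bundle $\mathcal E$ on the projective line over $\GF(2)$. At this vertex $\beta_\ell=\frac12\deg\mathcal E-\deg\mathcal L$, where $\mathcal L$ is the line subbundle determined by $\ell$. Since $\mathcal E$ is a direct sum of two line bundles, $\beta_\ell\le0$ there for some $\ell$. Any point of $\mathcal X$ is within $1/2$ of a vertex in each coordinate, so some $\beta_\ell$ is at most $3/4$ at that point. Hence the $U_\ell$ cover $\mathcal X$. Their non-empty finite intersections are convex, so by the nerve theorem $\mathcal N$ is homotopy equivalent to the contractible space $\mathcal X$.
\end{proof}

Cochains on $\mathcal N$ are real and alternating, and $\delta$ is the coboundary.

\begin{lemma}\label{invariant}
Every $\Gamma$-invariant $2$-cocycle on $\mathcal N$ is the coboundary of a $\Gamma$-invariant $1$-cochain.
\end{lemma}

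\begin{proof}
By contractibility, the cocycle is $\delta\eta$ for some $\eta$. Also, for $\gamma\in\Gamma$ we have $\gamma\eta-\eta=\delta f_\gamma$, where the function $f_\gamma$ is unique up to a constant. The functions $f_\gamma+\gamma f_{\gamma'}-f_{\gamma\gamma'}$ are constant and form a $2$-cocycle of $\Gamma$. By~\eqref{H2} we can adjust the constants so that
\[f_{\gamma\gamma'}=f_\gamma+\gamma f_{\gamma'}.\]
In particular, $\gamma\mapsto f_\gamma(\ell)$ is a homomorphism from the stabiliser $\Gamma_\ell$ to $\mathbb R$.

Let $\Lambda$ be the kernel of $R^*\to F^*$. Moving $\ell$ to $\infty$ by $\mathcal G$ identifies $\Gamma_\ell$ with the group of maps $\zeta\mapsto u\zeta+b$, where $u\in\Lambda$ and $b$ reduces to $0$. The \emph{multiplier} $u$ does not depend on this identification. Elements with multiplier $1$ have order at most $2$. So $f_\gamma(\ell)=\theta_\ell(u)$ for a homomorphism $\theta_\ell\colon\Lambda\to\mathbb R$.

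If $\ell,\ell'$ are adjacent and $u\in\Lambda$, a conjugate $\gamma\in\Gamma$ of $\zeta\mapsto u\zeta$ fixes them with multipliers $u$ and $u^{-1}$. As $\gamma\eta-\eta$ vanishes on $(\ell,\ell')$, we have $f_\gamma(\ell)=f_\gamma(\ell')$. Hence $\theta_\ell=-\theta_{\ell'}$. Every vertex lies in a triangle, so every $\theta_\ell$ is zero.

We may therefore define $h(\gamma\ell)=-f_\gamma(\gamma\ell)$, where $\ell$ runs over representatives of the $\Gamma$-orbits. Then $f_\gamma=\gamma h-h$ for all $\gamma$, and $\eta-\delta h$ is invariant.
\end{proof}

\begin{prop}\label{tight}
Every partition of $\mathbb P^1(F)$ into four parts has a transversal of type $c$.
\end{prop}

\begin{proof}
First, a partition with a transversal of type $a^2$ has one of type $a$. Indeed, $\{0,1,a,a+1\}$ has type $a^2$, so in suitable coordinates it is a transversal. Replace by $\infty$ the one of its points that lies in the same part as $\infty$. The result is a translate of $\{\infty,0,1,a\}$.

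Suppose now that $P_0,P_1,P_2,P_3$ has no transversal of type $c$, and hence none of any type $c^{2^i}$. For points $v_1,v_2,v_3$ in $P_{i_1},P_{i_2},P_{i_3}$, let $\omega(v_1,v_2,v_3)$ be the sign of $(i_1,i_2,i_3)$ if this is a permutation of $(1,2,3)$, and $0$ otherwise. Then $\delta\omega$ is $\pm1$ on transversals and $0$ on all other quadruples.

By Lemma~\ref{unit}, $\omega$ pulls back to a $\Gamma$-invariant cocycle on $\mathcal N$. By Lemma~\ref{invariant}, this cocycle is $\delta\eta$ with $\eta$ invariant.

Two ordered edges with the same reduction lie in one $\Gamma$-orbit. To see this, take them to be $(\infty,0)$ and $g(\infty,0)$ with $g\in\mathcal G$. The reduction of $g$ is diagonal. Since $R^*$ maps onto $F^*$, it is also the reduction of a diagonal element $g'$, and $gg'^{-1}\in\Gamma$ maps the first edge to the second.

Every pair or triple of distinct points of $\mathbb P^1(F)$ lifts to an edge or triangle, because $\PGL(2,q)$ is $3$-transitive. So $\eta$ descends to a function $\bar\eta$ on pairs, and $\omega=\delta\bar\eta$ on all triples. Then $\delta\omega=0$ everywhere, so the partition has no transversal at all. This is absurd.
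\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
If $(*)$ holds, then $\PSL(2,q)=\PGL(2,q)$ has $4$-ut by Proposition~\ref{tight}. Taking $\{\infty\}$ as a part and using~\eqref{type}, we see that $\AGL(1,q)$ has $3$-ut. Both properties pass to overgroups.

The converse is the known direction. If $M=\langle c,c+1\rangle$ is a proper subgroup of $F^*$, then $a/b\in M$ for every image $\{0,a,b\}$ of $\{0,1,c\}$ under $\AGaL(1,q)$. So $\{0\},M,F^*\setminus M$ is an obstruction, and adding $\{\infty\}$ gives one for $\PGaL(2,q)$.
\end{proof}

\section{The cases $k=3,4$: odd characteristic}\label{s5}

We suppose that some part of Theorem~\ref{odd} fails for infinitely many primes, and fix an obstruction for each. Asymptotic notation refers to this sequence, and we pass freely to subsequences. Put $F=\GF(p)$.

We use Weil's bounds and standard tools from~\cite{tv}: the Cauchy--Davenport and Balog--Szemer\'edi--Gowers theorems, the Pl\"unnecke--Ruzsa estimates and the generalised von Neumann inequality. We also need the following results on subsets of $F$.
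\begin{enumerate}
\item[(A1)] \cite{rrs} If $M=\max\{|A|,|B|,|C|\}$, then
\[|A+BC|\gg\min\{(|A||B||C|)^{1/2},\ |A||B||C|/M,\ p\}.\]
\item[(A2)] \cite{gry} If $|A|\ge|B|$ and $|A+B|=|A|+|B|+s\le\min\{|A|+1.05|B|-3,\ p-9(s+3)\}$, with $A+B\ne F$, then $A$ and $B$ lie in arithmetic progressions with the same difference, each having at most $s+1$ extra terms.
\item[(A3)] \cite{green} If $a+b+c=0$ has $o(p^2)$ solutions in $A\times B\times C$, then deleting $o(p)$ elements from these sets destroys all solutions.
\item[(A4)] \cite{gr} If $|A+A|=O(|A|)$ and $|A|=o(p)$, then for large $p$ there is an injection $\psi\colon A\to\mathbb Z$ such that $\psi(a)-\psi(b)$ depends only on $a-b$.
\item[(A5)] \cite[Theorem 1]{shk} If each variable ranges over a set of size at most $m$, then $(a+b)(a'+b')=1$ has $O(m^4/p+m^{2.99})$ solutions.
\end{enumerate}

Let $Q$ be the group of non-zero squares and $\chi$ the quadratic character. Note that $-1\notin Q$ and $3\nmid p-1$. For $c\in F\setminus\{0,1\}$, let $E^+$ be the $\AGL(1,p)$-orbit of $\{0,1,c\}$. Its members are the triples
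\[(v_1,v_2,v_3)=(v,v+e,v+ce),\qquad e\ne0.\]
Those with $e\in Q$ form an orbit $E$ of the subgroup of index $2$, of valency $3$. Put $(\alpha_1,\alpha_2,\alpha_3)=(c-1,-c,1)$ and $\tau_i=\alpha_{i+2}/\alpha_{i+1}$, with indices modulo $3$. Then
\[\sum_i\alpha_iv_i=0,\qquad v_{i+2}-v_{i+1}=\alpha_ie,\qquad\tau_1=-1/c,\quad\tau_2=c-1,\quad\tau_1\tau_2\tau_3=1.\]
Every non-constant solution of the first equation is a member of $E^+$.

\begin{lemma}\label{balance}
The links of $E$ are connected. An obstruction to $E$ with $x\ge2$ and $|W|\le x+1$ has $y=O(x)$.
\end{lemma}

\begin{proof}
The link of $0$ has three $Q$-orbits of edges, namely $\{\alpha_{i+2}e,-\alpha_{i+1}e\}$ for $e\in Q$. Their ratios $-\tau_i$ have product $-1$, so one or three of these orbits join $Q$ to $-Q$. If one does, let $u_1,u_2$ be the other two ratios. If all do, then all $\chi(\alpha_i)$ agree; let $u_1=\tau_1/\tau_2$ and $u_2=\tau_2/\tau_3$, and note that $\langle u_1,u_2\rangle$ contains every $\tau_i^3$. In either case $u_1,u_2$ generate $Q$ by $(*)$, and multiplication by $u_j$ moves each vertex a distance at most $3$. Thus the link is connected.

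We use the subadditivity argument of Erd\H os--Heilbronn and Olson. For an affine map $g$ put $\|g\|=|Yg\setminus Y|$, so that $\|g^{-1}\|=\|g\|$ and $\|gg'\|\le\|g\|+\|g'\|$. In the link of $v\in X$, a path leaving $Y$ must meet $X\cup W$. So the dilation with centre $v$ and ratio $u_j$ has norm $O(x)$. Say $u_1\ne1$. Taking quotients of these dilations, we find that translations by elements of $(1-u_1)(X-X)$ have norm $O(x)$.

Suppose that $y/x\to\infty$, and fix an integer $h$. Let $B$ be the $h$-fold sumset of $(1-u_1)(X-X)$, so that $|B|\ge hx/2$ by Cauchy--Davenport. Let $V$ consist of $h$ distinct products of at most $h$ factors $u_1,u_2$. By subadditivity and conjugation, translations by elements of $D=B+VB$ have norm at most $Chx$, with $C\ge1$ absolute.

Since $\sum_b|(Y+b)\cap Y|=y^2$, at most $3y/2<p$ translations have norm at most $y/3$. These include the $\lfloor y/(3Chx)\rfloor$-fold sumset of $D$, so Cauchy--Davenport gives $|D|\le10Chx$. But (A1) gives $|D|\gg h^{3/2}x$ with an absolute constant. This is a contradiction for large $h$.
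\end{proof}

\begin{lemma}\label{large}
There are no obstructions to $E^+$ with $x\to\infty$ and $|W|=o(x)$. There are none to $E$ with $x\gg p$ and $|W|=o(p)$.
\end{lemma}

\begin{proof}
Suppose that a set $A$ of size $m\le p/2$, with $m\to\infty$, fills all but $o(m)$ terms of a progression with difference $e$. Then $e$ is determined up to sign. Indeed, the set of $b$ with $|(A+b)\setminus A|\le m/4$ contains $\{ie:|i|\le m/5\}$ and is contained in $\{ie:|i|\le3m/10\}$. If $ue$ is another such difference, then $u,2u,\dots,\lfloor m/5\rfloor u$ all have representatives of absolute value at most $3m/10$. These cannot wrap around modulo $p$, so $u=\pm1$.

For an obstruction to $E^+$ and $\{i,j,j'\}=\{1,2,3\}$, the set $\alpha_iX+\alpha_jY$ misses $-\alpha_{j'}Z$. Its size is therefore at most $p-z=x+y+|W|$, and (A2) applies. So $X$ and $Y$ have differences $e_X,e_Y$ as above, with $\alpha_ie_X=\pm\alpha_je_Y$ whenever $i\ne j$. The $\alpha_j$ then agree up to sign, which is incompatible with $\sum\alpha_j=0$.

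For an obstruction to $E$, let $f_1,f_2,f_3$ be the indicator functions of the parts in any order. Then
\[\sum_{v,e}(1+\chi(e))f_1(v)f_2(v+e)f_3(v+ce)=0.\]
The forms $e,v,v+e,v+ce$ are pairwise independent. By the generalised von Neumann inequality, the terms involving $\chi$ contribute at most $p^2\|\chi\|_{U^3}$ in absolute value, and this is $o(p^2)$ by Weil's bound. So $E^+$ contains $o(p^2)$ transversals. Applying (A3) for each of the six orders reduces us to the first assertion.
\end{proof}

\begin{lemma}\label{half}
There are no obstructions to $E$ with $W=\emptyset$, $y=O(x)$ and $x=o(p)$.
\end{lemma}

\begin{proof}
Put $U=X\cup Y$. We first show that $|U+U|=O(x)$. Let $a\in X$ and $b\in Y$. For each $i$, one of $(a,b)$ and $(b,a)$ is the pair $(v_{i+1},v_{i+2})$ of a member of $E$, whose third point lies in $U$. With $\sigma_i=\tau_i^{\chi(\alpha_i)}$, this says
\begin{equation}\label{dilate}
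a+\sigma_i^{\epsilon}b\in U_{i,\epsilon},\qquad\epsilon=\chi(b-a),
\end{equation}
where the $U_{i,\epsilon}$ are fixed dilates of $U$. By Balog--Szemer\'edi--Gowers, some $Y'\subseteq Y$ with $|Y'|\gg x$ has a difference set $P=Y'-Y'$ of size $O(x)$.

Following an idea of Katz and Tao, call a sequence $u$ of field elements \emph{tame} if $|Y'+uY'|=O(x)$. By the Pl\"unnecke--Ruzsa estimates and Ruzsa's covering lemma, tameness is preserved by the field operations, and $uP$ is covered by $O(1)$ translates of $P$ when $u$ is tame (compare~\cite[Section 2.8]{tv}).

Let $X_\epsilon$ consist of those $a\in X$ with $\chi(b-a)=\epsilon$ for at least half of the $b\in Y'$. By~\eqref{dilate}, a maximal disjoint family of sets $a+\sigma_i^\epsilon Y'$ with $a\in X_\epsilon$ has $O(1)$ members. So, for each $i$, the set $X_\epsilon$ is covered by $O(1)$ translates of $\sigma_i^\epsilon P$. One of $X_1,X_{-1}$ has at least $x/2$ elements, and is therefore at bounded Ruzsa distance from each $\sigma_i^\epsilon Y'$. Thus every $\sigma_i/\sigma_j$ is tame.

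If the $\chi(\alpha_i)$ are not all equal, one of these quotients is some $\tau_j$, and $c$ is tame. Otherwise all $\tau_j^3$ are tame, and hence so are $c^3$ and $(c-1)^3$. Then $c^2-c+1$ is tame and non-zero, so $c=(c^3+1)/(c^2-c+1)-1$ is again tame. Consequently $X$ is covered by $O(1)$ translates of $P$. The same covering argument, with $X$ in place of $Y'$, covers $Y$ by $O(1)$ translates of the sets $\sigma_1^{\pm1}(X-X)$, and so of $P$. Therefore $|U+U|=O(x)$.

Take $\psi\colon U\to\mathbb Z$ from (A4). For $e\in F^*$ define the Laurent polynomial
\[L_e(T)=\sum_{v,\,v+e\in U}\bigl(1_Y(v+e)-1_Y(v)\bigr)T^{\psi(v)+\psi(v+e)}.\]
Then $L_{-e}=-L_e$. The exponents in each sum are distinct, so not all $L_e$ vanish. Fix $e\in Q$, and sum the identity
\[T^{2\psi(v_1)}\sum_i\bigl(1_Y(v_{i+2})-1_Y(v_{i+1})\bigr)=0\]
over the triples $(v,v+e,v+ce)$ contained in $U$. Each pair contributing to $L_{\alpha_ie}$ is the pair $(v_{i+1},v_{i+2})$ of exactly one of them, and the differences $\psi(v_i)-\psi(v_j)$ are the same for all of them. Hence $\sum_iT^{n_i}L_{\alpha_ie}=0$ for some integers $n_i$ depending on $e$.

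Divide all the $L_e$ by their largest common power of $T-1$, and put $T=1$. We get a non-zero odd function $\phi$ on $F^*$ with $\sum_i\phi(\alpha_ie)=0$ for $e\in Q$, and so for all $e\in F^*$. Some character $\rho$ of $F^*$ therefore satisfies $\sum_i\rho(\alpha_i)=0$. Then $\rho(\alpha_1/\alpha_2)$ is a primitive cube root of unity, contradicting $3\nmid p-1$.
\end{proof}

Obstructions with bounded parts will be transferred to the complex numbers.

\begin{lemma}\label{complex}
Let $c\in\mathbb C\setminus\{0,1\}$ with $c^2-c+1\ne0$, and let $A,B,C$ be disjoint, finite, non-empty subsets of $\mathbb P^1(\mathbb C)$. At least three points outside $V=A\cup B\cup C$ complete some transversal of $A,B,C$ to a set of type $c$.
\end{lemma}

\begin{proof}
Call such points \emph{new}. Suppose first that $c$ is real, and take a circle through a transversal. The points of $V$ cut it into arcs, at least three of which have their ends in different sets. Normalise such an arc to be the negative real axis. The third set contains some $\zeta>0$, and one of the six cross-ratios $s$ of type $c$ is negative. So $s\zeta$ is a new point on the arc.

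Now let $c$ be non-real. Call an open disc \emph{good} if it meets at most one of $A,B,C$ but its closure meets all three. Any point $w\notin V$ is avoided by a good disc. To see this, put $w$ at infinity and take a smallest closed Euclidean disc meeting all three sets. If its interior met two of them, we could shrink it towards a point of the third.

It now suffices to find two new points in every good disc, since a good disc avoiding one new point then supplies two more. We may assume that the disc is the upper half-plane, that it misses $A\cup B$, and that $0\in A$ and $\infty\in B$. Three of the six cross-ratios lie in the upper half-plane. Their arguments are the angles of a triangle. Their moduli have product $1$, and are not all $1$ because $c^2-c+1\ne0$. Choose $s,s'$ among them with $|s|>1>|s'|$.

Let $\zeta\in C$ lie in the closed upper half-plane. Since $\arg s+\arg s'<\pi$, the open half-plane contains one of $s\zeta,\zeta/s'$, and also one of $s'\zeta,\zeta/s$. Taking $|\zeta|$ maximal in the first case and minimal in the second gives two different new points.
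\end{proof}

For sets of bounded size, a counterexample to Lemma~\ref{complex} is a solution of one of finitely many systems of polynomial equations and inequations over $\mathbb Z$. A system that is soluble in infinitely many characteristics is soluble over $\mathbb C$. Also $c^2-c+1$ has no root in $F$. So the lemma holds over $F$ for bounded sets and large $p$.

\begin{proof}[Proof of Theorem~\ref{odd}]
(a) An obstruction to $E$ with $W=\emptyset$ has $x\ge2$, because links are connected. So $y=O(x)$ by Lemma~\ref{balance}. Lemma~\ref{large} excludes $x\gg p$, and Lemma~\ref{half} excludes $x=o(p)$.

In (b) and (c), the orbit with $c=-1$ has valency $3$. By~\eqref{lower}, we need only exclude obstructions with $|W|\le2$.

(b) A link of $E^+$ is connected and vertex-transitive, of valency at least $3$. The connectivity of such a graph exceeds two thirds of its valency~\cite{watkins}, so $x\ge2$. By Lemma~\ref{large}, $x$ is bounded, and by Lemma~\ref{balance} so is $y$. Lemma~\ref{complex}, applied to $\{\infty\},X,Y$, gives three new points. By~\eqref{type} they all lie in $W$, a contradiction.

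(c) Let $X_0,X,Y,Z$, in non-decreasing order of size, obstruct the sets of type $c$. Moving any point of $X_0$ to $\infty$ turns $X,Y,Z$ into an obstruction to $E^+$ with at most $|X_0|+1\le x+1$ uncovered points. So $|X_0|\ge2$ by (b), and $y=O(x)$ by Lemma~\ref{balance}. Lemma~\ref{complex}, applied to $X_0,X,Y$, shows that $x\to\infty$.

Assume that $\infty,0\in X_0$. Then $|\alpha_1X+\alpha_2Y|\le p-z=O(x)$, so $|X+X|=O(x)$. After the substitution $\zeta\mapsto1/\zeta$, the same argument gives $|X^{-1}+X^{-1}|=O(x)$. The equation $(a+b)(a'+b')=1$ has at least $x^3$ solutions with
\[a\in X+X,\quad b\in-X,\quad a'\in X^{-1}+X^{-1},\quad b'\in-X^{-1}.\]
By (A5), $x\gg p$.

Let $a\in X_0\setminus\{\infty\}$. The images of $X,Y,Z$ under $v\mapsto1/(v-a)$ contain no solution of $\sum\alpha_iv_i=0$. By Fourier inversion and Parseval's identity, there is $\xi_a\ne0$ such that $f_a(v)=\exp(2\pi i\,\xi_a(v-a)^{-1}/p)$ satisfies
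\[\Bigl|\sum_{v\in X}f_a(v)\Bigr|\ge x\sqrt{yz}/p\gg p.\]
Put $f_a(a)=0$. Distinct $f_a$ have inner product $O(\sqrt p)$ by Weil's bound. Bessel's inequality for any $j$ of them gives $jp^2\ll p(p+j\sqrt p)$, so $|X_0|=O(1)$. This contradicts Lemma~\ref{large}.
\end{proof}

\section{Regular semigroups}\label{s6}

In~\cite{src}, an element $u$ of $\langle G,t\rangle$ is shown to be regular already in $\langle G,u\rangle$. This needs information about $G$ at ranks below $k$, which is the source of the restriction on $k$. We avoid it by using $t$ itself to invert $u$.

\begin{prop}\label{homog}
If $G$ is $k$-homogeneous and $t$ is a partial transformation of rank $k$, then $S=\langle G,t\rangle$ is regular.
\end{prop}

\begin{proof}
We claim that if $u\in S$ is defined and injective on a set $A$, then $us$ fixes $A$ pointwise for some $s\in S$. This property passes to products, since the factors can be undone one at a time. It is clear for elements of $G$. For $u=t$, extend $A$ to a transversal $A'$ of the kernel of $t$, and choose $g\in G$ with $A'tg=A'$. Some power $(tg)^m$ with $m\ge1$ fixes $A'$ pointwise, and we take $s=g(tg)^{m-1}$.

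Now apply the claim with $A$ a transversal of the kernel of $u$. Then $su$ fixes the image of $u$ pointwise, so $usu=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
By~\cite[Theorem 1.6]{src}, it remains to prove that (a) implies (c) when $k>\lfloor(n+1)/2\rfloor$. In this range a group with $k$-ut is $k$-homogeneous, by~\cite[Theorem 1.1]{src} if $k<n$ and trivially if $k=n$. Apply Proposition~\ref{homog}.
\end{proof}

\section{Problems}

Two questions remain before the classification is complete.

\begin{problem}
Does Theorem~\ref{odd} hold without the hypothesis $p>p_0$? Does $\PSL(2,p)$ have the $4$-ut property for the same primes?
\end{problem}

\begin{problem}
Does equality hold in~\eqref{lower} for every $(k-1)$-homogeneous group with the $k$-ut property, where $k\ge3$? Only subgroups of $\AGaL(1,q)$ with $k=3$ and of $\PGaL(2,q)$ with $k=4$ remain to be considered.
\end{problem}

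\end{document}
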